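\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Exact Optimization and Correlation Decay for Randomly Weighted\\ Independent Sets in Graphs of Degree Three and Four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the maximum weight independent set problem when the graph is arbitrary and the node weights are random. For maximum degree three and i.i.d.\ exponential weights, Gamarnik, Goldberg and Weber gave a randomized approximation scheme whose running time is exponential in the inverse accuracy. We show that a deterministic algorithm finds the \emph{exact} optimum in polynomial time with high probability. This remains true if an adversary chooses the means of the weights within a polynomial range. For maximum degree four we prove exponential correlation decay on all bipartite graphs, and obtain exact optimization on graphs without odd cycles of logarithmic length. Four is the largest degree at which such decay can hold. For arbitrary degrees we give a spectral condition on the weight density which suffices for exact optimization. Finally, for decision networks with uniform or Gaussian rewards, we extend the known range of correlation decay to a threshold which is asymptotically sharp in the degree. The case of all graphs of degree four remains open.
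\end{abstract}

\section{Introduction and literature review}

Let each node of a graph carry a positive weight. The Maximum Weight Independent Set (MWIS) problem asks for the heaviest set of pairwise non-adjacent nodes. It is a basic example of a decision network, in which agents choose actions to maximize a sum of node and edge rewards. Unless P${}={}$NP, it has no polynomial time approximation scheme, even with unit weights and maximum degree three~\cite{BK}.

Random weights change the picture. Gamarnik, Goldberg and Weber~\cite{GGW,GGW2} proved that on every $n$-node graph of maximum degree three with i.i.d.\ exponential weights, a randomized algorithm finds a $(1-\epsilon)$-approximation with high probability in time $n2^{O(\epsilon^{-2}\log(1/\epsilon))}$. Their Cavity Expansion algorithm adapts the counting methods of Weitz~\cite{Weitz} and of Bandyopadhyay and Gamarnik~\cite{BG}. It succeeds under \emph{correlation decay}, that is, when the optimal decision at a node hardly depends on distant parts of the graph. They also treated one mixture of exponentials for each larger degree, and binary decision networks with weak uniform or Gaussian interactions.

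More is known when the graph is locally a tree. Gamarnik, Nowicki and Swirszcz~\cite{GNS} showed that, with exponential weights, correlations decay on regular trees of degree three and four, but not five. Sanghavi and Shah~\cite{SS} used this to analyze belief propagation on random graphs. For matchings with exponential weights, Lam and Sen~\cite{LS} proved correlation decay on locally tree-like graphs and on graphs of degree three. Helmuth et al.~\cite{HLPRW} gave approximation algorithms for the Ising model in a strong random field. We know of no improvement of the result of~\cite{GGW} for MWIS on arbitrary graphs of degree three.

The analysis in~\cite{GGW} is exactly critical at degree three: a step of the recursion has two branches and halves the error on each. A contraction is obtained there by deleting a small random fraction of the nodes. This accounts for the dependence on $\epsilon$, and it prevents the algorithm from finding the optimum. We show that the recursion contracts without deletions, because each branch damps the other. The two branches share weights, so the damping may be correlated with the error. We absorb this correlation into a change of the rates of a few exponential weights, and run the induction over all choices of rates.

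At degree four the same count gives a factor $3/2$ per step, and a different argument is needed. We study the set of nodes which change status when one node is forced into the solution. In a bipartite graph its law can be written in terms of the cones over Postnikov's root polytopes~\cite{Post}. The triangulations of these polytopes by spanning trees, and the description of their facets by directed cuts, are known; see~\cite{Post,KT}. A signed count over a triangulation gives us a balance equation whose terms are nonnegative when the degrees are at most four. Short even cycles are allowed in any number.

Section~\ref{sec:model} fixes the notation and Section~\ref{sec:results} states the results. Section~\ref{sec:cavity} describes the algorithm. Section~\ref{sec:general} proves the results on arbitrary graphs, and Section~\ref{sec:four} treats degree four. Section~\ref{sec:conclusion} discusses what is left open.

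\section{Model description and notations}\label{sec:model}

Graphs are finite and simple, and $G=(V,E)$ has $n$ nodes. For $D\subset V$, let $N(D)$ be the set of nodes outside $D$ with a neighbor in $D$, and let $N[v]=N(v)\cup\{v\}$. We call $D$ connected if it induces a connected subgraph. The graph distance is $d(\cdot,\cdot)$. Running times count arithmetic operations and comparisons.

\paragraph{Independent sets.} The weights $W_v>0$ are independent and have densities. For an induced subgraph $H$, let $J(H)$ be the largest weight of an independent set, and let $I(H)$ be the set achieving it. We ignore the null event that two different sets of nodes have the same weight. The \emph{threshold} and the \emph{cavity} of $v$ in $H$ are
\[
S_H(v)=J(H-v)-J(H-N[v]),\qquad C_H(v)=J(H)-J(H-v)=(W_v-S_H(v))^+ .
\]
The threshold does not depend on $W_v$, and $v\in I(H)$ if and only if $W_v>S_H(v)$.

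\paragraph{Binary decision networks.} Here one maximizes $\sum_v\Phi_v(x_v)+\sum_{uv\in E}\Phi_{uv}(x_u,x_v)$ over $x\in\{0,1\}^V$. The functions attached to different nodes and edges are independent. We write
\[
\xi_v=\Phi_v(1)-\Phi_v(0),\qquad Y_e=\Phi_e(1,1)-\Phi_e(1,0)-\Phi_e(0,1)+\Phi_e(0,0).
\]
In the \emph{uniform model} of~\cite{GGW}, $\xi_v$ is uniform on $[-I_1,I_1]$ and the four values of $\Phi_e$ are i.i.d.\ uniform on $[-I_2,I_2]$. In the \emph{Gaussian model} these variables are centered Gaussians with standard deviations $\sigma_p$ and $\sigma_e$, respectively.

\medskip
We call a family of random instances \emph{exactly solvable} if some deterministic algorithm almost surely returns the optimal solution and, for every $\delta\in(0,1/2)$, halts within $(n/\delta)^{O(1)}$ steps with probability at least $1-\delta$.

\section{Main results}\label{sec:results}

\subsection{Maximum weight independent sets}

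Our first result strengthens Theorem~3 of~\cite{GGW}.

\begin{Theorem}\label{thm:three}
Let $G$ have maximum degree at most $3$. Let the weights be independent exponentials with arbitrary rates $\lambda_v$, and put $\Lambda=\max_{u,v}\lambda_u/\lambda_v$. A deterministic algorithm, which does not know the rates, returns $I(G)$. For every $\delta\in(0,1/2)$ it halts within $(n\Lambda/\delta)^{O(1)}$ steps with probability at least $1-\delta$.

If the rates are equal, a truncation of the algorithm runs in time $n\epsilon^{-O(1)}$ and, with probability at least $1-\epsilon$, returns an independent set of weight at least $(1-\epsilon)J(G)$. Here $\epsilon\in(0,1/2)$, and all implied constants are absolute.
\end{Theorem}

\begin{Corollary}\label{cor:mix}
Suppose the weights are i.i.d.\ with $\pr(W>t)=\E e^{-\zeta t}$, where $\zeta>0$ is a random variable with $\E[\zeta^a+\zeta^{-a}]<\infty$ for some $a>0$. Then MWIS is exactly solvable on graphs of maximum degree at most $3$.
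\end{Corollary}

This covers all finite mixtures of exponentials and the Pareto laws $\pr(W>t)=(1+t)^{-k}$. We turn to degree four.

\begin{Theorem}\label{thm:four}
There are absolute constants $A$ and $\rho<1$ with the following property. Let $G$ have maximum degree at most $4$ and i.i.d.\ exponential weights. Let $B$ be the subgraph induced by the ball of radius $r\ge1$ around a node $s$, and let $\Sigma=\{v:d(s,v)=r\}$. If $B$ is bipartite, then
\[
\pr\big(\one\{s\in I(B-X)\}\text{ is the same for all }X\subset\Sigma\big)\ge1-A\rho^r .
\]
This event can be recognized in polynomial time from the weights in $B$, and on it the common value is $\one\{s\in I(G)\}$.
\end{Theorem}

Thus correlations decay exponentially on every bipartite graph of degree at most four, for example on the square lattice. The statement fails on the regular tree of degree five~\cite{GNS}, so the degree bound is optimal.

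If $G$ has no odd cycle of length at most $2r+1$, then all balls of radius $r$ are bipartite. We then find $I(G)$ in polynomial time with probability at least $1-An\rho^r$, which tends to one once $r$ is a large multiple of $\log n$. With worst-case weights the problem is NP-hard on this class, as one sees by subdividing each edge an even number of times.

For larger degrees we replace the particular mixture in Theorem~4 of~\cite{GGW} by a general condition.

\begin{Theorem}\label{thm:hankel}
Fix $\Delta\ge2$. Let the weights be i.i.d.\ with finite mean and bounded density $p$. Put $f(x)=\sup_{y\ge x}p(y)$, and let $\Gamma$ be the operator on $L^2(0,\infty)$ with kernel $f(x+y)$. If $(\Delta-1)\|\Gamma\|<1$, then MWIS is exactly solvable on graphs of maximum degree at most $\Delta$. In particular, this holds if $\sup_x xp(x)<1/(\pi(\Delta-1))$.
\end{Theorem}

For example, it applies to log-normal weights when the standard deviation of $\log W$ exceeds $(\Delta-1)\sqrt{\pi/2}$.

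\subsection{Uniform and Gaussian distributions}

\begin{Theorem}\label{thm:network}
Fix $\Delta\ge2$ and $b,y>0$ with $(\Delta-1)by<1$. Binary decision networks of maximum degree at most $\Delta$ are exactly solvable if every $\xi_v$ has density at most $b$ and every edge has $\E|Y_e|\le y$. In the uniform and Gaussian models the condition reads $\theta<1$, where, respectively,
\[
\theta=\frac7{15}(\Delta-1)\frac{I_2}{I_1},\qquad \theta=\frac2\pi(\Delta-1)\frac{\sigma_e}{\sigma_p}.
\]
Conversely, fix $\theta>1$ in either model and let $\Delta$ be sufficiently large. On the $(\Delta-1)$-ary tree, consider the interval of root cavities produced by arbitrary boundary values at depth $r$. Its expected length does not tend to zero as $r\to\infty$.
\end{Theorem}

Theorems~1 and~2 of~\cite{GGW} require $I_2/I_1=O(\Delta^{-2})$ and $\sigma_e/\sigma_p=O(\Delta^{-3})$. Theorem~\ref{thm:network} gives the correct order $\Delta^{-1}$ for correlation decay, with the asymptotically optimal constant. The cavity method predicts the analogous threshold for Ising spin glasses on random graphs~\cite{DNR}.

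\section{The cavity recursion and exact optimization}\label{sec:cavity}

We recall the recursion of~\cite{GGW}. Fix an ordering of the nodes. Let $u_1,\dots,u_k$ be the neighbors of $v$ in $H$, in this order, and put $H_i=H-\{v,u_1,\dots,u_{i-1}\}$. Telescoping gives $S_H(v)=\sum_iC_{H_i}(u_i)$. Set $S_0^-=0$ and $S_0^+=\infty$, and define recursively
\begin{align*}
L_r(H,v)&=(W_v-S_r^+(H,v))^+, & S_{r+1}^-(H,v)&=\sum_iL_r(H_i,u_i),\\
U_r(H,v)&=(W_v-S_r^-(H,v))^+, & S_{r+1}^+(H,v)&=\sum_iU_r(H_i,u_i).
\end{align*}
By induction, $S_r^-\le S_H(v)\le S_r^+$ and $0\le L_r\le C_H(v)\le U_r\le W_v$. The bounds $S_r^\pm(H,v)$ depend only on the weights in $H-v$.

At depth $r$ we \emph{accept} $v$ if $W_v>S_r^+$ and \emph{reject} it if $W_v\le S_r^-$. Both decisions are correct. The probability that $v$ remains undecided is
\[
\pi_r(H,v)=\pr\big(S_r^-(H,v)<W_v\le S_r^+(H,v)\big).
\]
The algorithm tries $r=1,2,\dots$ until every node of $G$ is decided, which happens by depth $n$. For fixed maximum degree $\Delta\ge2$, reaching depth $r$ costs $O(n\Delta^r)$ steps. A union bound over the nodes gives the following.

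\begin{Lemma}\label{lem:exact}
Suppose $\pi_r(G,v)\le A\rho^r$ for all $v$ and $r\ge1$, where $A\ge1$ and $\rho<1$. With probability at least $1-\delta$ the algorithm stops by depth $\lceil\log(nA/\delta)/\log(1/\rho)\rceil$. It then takes $(nA/\delta)^{O(1)}$ steps, where the exponent depends only on $\Delta$ and $\rho$.
\end{Lemma}

\section{Establishing correlation decay on arbitrary graphs}\label{sec:general}

\subsection{Degree three. Proof of Theorem~\ref{thm:three}}

Call a graph $H$ with rates $(\lambda_x)$ \emph{admissible} if its maximum degree is at most $3$ and $\lambda_x\ge2^{\deg_H(x)-3}$ for every $x$. Admissibility is preserved when we delete a node, even if we also lower the rates of its neighbors by a factor of at most two. Let
\[
a_r=\sup\frac{\pi_r(H,v)}{\sqrt{\lambda_v}},
\]
where the supremum is over all admissible graphs, all orderings, and all nodes $v$ with $\deg_H(v)\le2$. Clearly $a_r\le\sqrt8$.

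\begin{Proposition}\label{prop:contract}
For $r\ge2$ we have $a_r\le0.999\,a_{r-2}$.
\end{Proposition}

\begin{proof}
Let $H$ be admissible and $v\in H$. For the moment let $r\ge1$. Write $L_i,U_i$ for the bounds at depth $r-1$ for $(H_i,u_i)$, and put $\delta_i=e^{-\lambda_vL_i}-e^{-\lambda_vU_i}\ge0$. Memorylessness gives $\pr(L_i\le t<U_i)=e^{-\lambda_{u_i}t}\pi_{r-1}(H_i,u_i)$ for $t\ge0$. Integrating against $\lambda_ve^{-\lambda_vt}dt$, we get
\begin{equation}\label{eq:delta}
\frac{\E\delta_i}{\sqrt{\lambda_v}}=g\Big(\frac{\lambda_{u_i}}{\lambda_v}\Big)\frac{\pi_{r-1}(H_i,u_i)}{\sqrt{\lambda_{u_i}}},\qquad g(x)=\frac{\sqrt x}{1+x}\le\frac12 .
\end{equation}
Integrating over $W_v$, we also get
\begin{equation}\label{eq:pi}
\pi_r(H,v)=\E\Big[\prod_ie^{-\lambda_vL_i}-\prod_ie^{-\lambda_vU_i}\Big]\le\sum_i\E\delta_i .
\end{equation}
Since $\deg_{H_i}(u_i)\le2$, it follows that $a_r\le a_{r-1}$.

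Now let $r\ge2$ and $\deg_H(v)\le2$, and put $a=a_{r-2}$. Note that $g<0.48$ outside $[1/2,2]$. In three cases, \eqref{eq:delta} and \eqref{eq:pi} already bound $\pi_r(H,v)/\sqrt{\lambda_v}$ well enough.
\begin{itemize}
\item If $\deg_H(v)\le1$, the bound is $a/2$.
\item If $\lambda_{u_1}>2\lambda_v$, the bound is $0.98a$.
\item If $u_1$ has a neighbor $x$ in $H_1$ with $\lambda_x<\lambda_{u_1}/2$, then $\pi_{r-1}(H_1,u_1)/\sqrt{\lambda_{u_1}}\le0.98a$, and the bound is $0.99a$.
\end{itemize}
Suppose none of these cases occurs. The equality in \eqref{eq:pi} gives
\begin{equation}\label{eq:split}
\pi_r(H,v)\le\E\delta_1+\E[e^{-\lambda_vU_1}\delta_2].
\end{equation}
Let $Z=\sum_x\lambda_xW_x$, where $x$ runs over the at most two neighbors of $u_1$ in $H_1$. The quantity $S=S^-_{r-1}(H_1,u_1)$ is at most $\sum_xW_x$, so $\lambda_{u_1}S\le2Z$. Integrating over $W_{u_1}$ only, and putting $\eta=1/250$, we obtain
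\[
\E_{W_{u_1}}e^{-\lambda_vU_1}=1-\frac{\lambda_v}{\lambda_v+\lambda_{u_1}}e^{-\lambda_{u_1}S}\le1-\frac13e^{-2Z}\le e^{\eta(Z-3)}.
\]
The last step uses $e^{\eta(z-3)}\ge1-\eta(3-z)$ and $(3-z)e^{2z}\le e^5/2<250/3$.

The variable $\delta_2$ depends only on the weights in $H_2=H_1-u_1$. Multiplying the density of $W_x$ by $(1-\eta)e^{\eta\lambda_xW_x}$ changes its rate to $(1-\eta)\lambda_x$. Let $\E'$ denote expectation after this change is made at the nodes $x$ appearing in $Z$. Each of them has lost the neighbor $u_1$, so $H_2$ is admissible with the new rates. Hence, by \eqref{eq:delta} for these rates,
\[
\E[e^{-\lambda_vU_1}\delta_2]\le e^{-3\eta}\,\E[e^{\eta Z}\delta_2]\le\frac{e^{-3\eta}}{(1-\eta)^2}\,\E'\delta_2\le0.998\cdot\frac a2\sqrt{\lambda_v}.
\]
This includes the case where $u_2$ is one of the nodes $x$. Since $\E\delta_1\le a\sqrt{\lambda_v}/2$, the claim follows from \eqref{eq:split}.
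\end{proof}

To prove Theorem~\ref{thm:three}, rescale the weights so that the smallest rate is $1$. This does not affect the algorithm, and it makes $G$ admissible. By \eqref{eq:delta}, \eqref{eq:pi} and Proposition~\ref{prop:contract},
\[
\pi_r(G,v)\le\tfrac32\sqrt\Lambda\,a_{r-1}\le A\sqrt\Lambda\,\rho^r
\]
with absolute constants $A$ and $\rho<1$. Lemma~\ref{lem:exact} gives the first assertion.

For the second, let all rates be $1$ and return the nodes accepted at depth $r$. They form a subset of $I(G)$. By Cauchy--Schwarz, the expected weight of the undecided nodes is at most $n\sqrt{2A\rho^r}$. For a suitable $r=O(\log(1/\epsilon))$, this weight exceeds $\epsilon^2n/24$ with probability at most $\epsilon/2$. On the other hand, $G$ has a fixed independent set of size $k\ge n/4$, so
\[
\pr(J(G)\le\epsilon n/24)\le(\epsilon k/6)^k/k!\le(e\epsilon/6)^k\le\epsilon/2 .
\]
This completes the proof.\qed

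\medskip
For Corollary~\ref{cor:mix}, generate each weight by first drawing its rate as a copy of $\zeta$. By Markov's inequality, $\Lambda\le(n/\delta)^{O(1)}$ with probability at least $1-\delta/2$. Now condition on the rates and apply Theorem~\ref{thm:three}.

\subsection{Higher degrees. Proof of Theorem~\ref{thm:hankel}}

For $t\ge0$ let $g_r^{H,v}(t)=\pr(L_r(H,v)\le t<U_r(H,v))$, so that $\pi_r(H,v)=g_r^{H,v}(0)$. With $L_i,U_i$ as above, the monotonicity of $f$ gives
\[
g_r^{H,v}(t)\le\E\int_{\sum L_i}^{\sum U_i}f(t+x)\,dx\le\sum_i\E\int_{L_i}^{U_i}f(t+x)\,dx=\sum_i\int_0^\infty f(t+x)\,g_{r-1}^{H_i,u_i}(x)\,dx .
\]
Also $g_0(t)=\pr(W>t)$, so $\|g_0\|_2^2\le\E W$. Below the root, the recursion has at most $\Delta-1$ branches at each step. Using Cauchy--Schwarz at the root and the operator norm below it, we get
\[
\pi_r(G,v)\le\Delta\|f\|_2\big((\Delta-1)\|\Gamma\|\big)^{r-1}\sqrt{\E W}.
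\]
Testing $\Gamma$ on the indicator of $[0,x/2]$ shows that $f(x)\le2\|\Gamma\|/x$. As $f$ is bounded, $\|f\|_2<\infty$, and Lemma~\ref{lem:exact} applies. If $xp(x)\le\phi$ for all $x$, then $f(x)\le\phi/x$, and Hilbert's inequality gives $\|\Gamma\|\le\pi\phi$.\qed

\medskip
The mixture in~\cite{GGW} gives equal mass to the rates $\alpha_j=R^j$, $1\le j\le\Delta$, with $R>25$. The nonzero eigenvalues of $\Gamma$ are then those of the matrix $\Delta^{-1}\sqrt{\alpha_j\alpha_k}/(\alpha_j+\alpha_k)$. Its row sums are at most $\Delta^{-1}(1/2+2/(\sqrt R-1))<1/\Delta$, so this mixture satisfies the hypothesis of Theorem~\ref{thm:hankel}.

\subsection{Decision networks. Proof of Theorem~\ref{thm:network}}

Let $B_G(u)$ be the optimal value with $x_u=1$ minus the optimal value with $x_u=0$, and let $v_1,\dots,v_k$ be the neighbors of $u$. Form the network $G_j$ by deleting $u$ and adding to the potential of $v_i$ the function $\Phi_{uv_i}(1,\cdot)$ if $i<j$, and $\Phi_{uv_i}(0,\cdot)$ if $i>j$. The cavity recursion~\cite[Theorem~6]{GGW} states that $B_G(u)=\xi_u+\sum_j\mu_j(B_{G_j}(v_j))$, where
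\[
\mu_j(z)=\max\{\Phi_{uv_j}(1,0),\Phi_{uv_j}(1,1)+z\}-\max\{\Phi_{uv_j}(0,0),\Phi_{uv_j}(0,1)+z\}.
\]
The function $\mu_j$ is affine with slope $\pm1$ on an interval $P_j$ of length $|Y_{uv_j}|$, and is constant on each side of $P_j$. Define intervals containing the cavities by
\[
A_0(G,u)=\mathbb R,\qquad A_r(G,u)=\xi_u+\sum_j\mu_j\big(A_{r-1}(G_j,v_j)\big).
\]
Their lengths satisfy $|A_r(G,u)|=\sum_j|P_j\cap A_{r-1}(G_j,v_j)|$. For $r=1$ each term has mean at most $y$. For $r\ge2$, condition on everything except the original variable $\xi_{v_j}$. Then $A_{r-1}(G_j,v_j)$ is a fixed interval translated by $\xi_{v_j}$, so it covers any given point with probability at most $b$ times its length. Moreover, $\Phi_{uv_j}$ does not enter $G_j$. Therefore
\[
\E|P_j\cap A_{r-1}(G_j,v_j)|\le by\,\E|A_{r-1}(G_j,v_j)|.
\]
The same reasoning applies in every network reached by the recursion, because its potentials have been modified only by edges which are already deleted. Consequently
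\[
\pr(0\in A_r(G,u))\le b\,\E|A_r(G,u)|\le\Delta by\big((\Delta-1)by\big)^{r-1}.
\]
If $0\notin A_r(G,u)$, the optimal action at $u$ is known, and exact solvability follows as in Lemma~\ref{lem:exact}. In the uniform model $b=1/(2I_1)$ and $\E|Y_e|=14I_2/15$. In the Gaussian model $b=1/(\sigma_p\sqrt{2\pi})$ and $\E|Y_e|=2\sigma_e\sqrt{2/\pi}$.

For the converse, normalize $I_2=1$ or $\sigma_e=1$, and put $k=\Delta-1$ and $t=k^{2/3}$. On the $k$-ary tree, $A_r$ is exactly the interval in the statement. Let $M_r=\mu(A_r)$ be the interval sent along an edge $e$, and let $R=\sum_{i,j}|\Phi_e(i,j)|$. Both $M_r$ and the interval $P$ of this edge lie in $[-R,R]$. Put $w_r=\E[|M_r|;R\le t]$. Then $w_r>0$: with positive probability all edge rewards are small, and each $\xi$ along one branch makes the current interval overlap the next interval $P$. If $p$ is the density of $\xi$ and $M^1,\dots,M^k$ are independent copies of $M_r$, then
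\[
w_{r+1}=\E\Big[\one\{R\le t\}\int_P\int_{M^1+\dots+M^k}p(z-x)\,dx\,dz\Big].
\]
For fixed $\theta$ the scale of $p$ is of order $k$. So $p\ge(1-o(1))b$ on $[-3t,3t]$, where $o(1)$ refers to $k\to\infty$. The length of a sum of intervals is the sum of their lengths, and hence
\[
w_{r+1}\ge(1-o(1))\,b\,\E[|Y_e|;R\le t]\;k\,w_r\;\pr\big(M^2+\dots+M^k\subset[-t,t]\big).
\]
Exchanging the two actions of the parent in $\Phi_e$ changes the sign of $\mu$. So the midpoint of $M_r$ has mean zero and variance at most $\E R^2$. Suppose that $\E|A_r|\to0$, and hence $\E|M_r|\to0$. By Chebyshev's and Markov's inequalities, the last probability is $1-O(k^{-1/3})$ for all large $r$. Then $w_{r+1}\ge(1-o(1))\theta w_r>w_r$ for all large $r$, which contradicts $w_r\to0$.\qed

\section{Degree four. Proof of Theorem~\ref{thm:four}}\label{sec:four}

Until Section~\ref{sec:boundary}, $G$ is bipartite with maximum degree at most $4$, and the weights are i.i.d.\ exponentials of rate $1$. Let $\sigma_x=\pm1$ be the side of the node $x$, and let $D^\pm$ be the two sides of a set $D$. Define
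\[
q_G(s,v)=\pr\big(v\in I(G)\,\triangle\,I(G-s)\big).
\]
Most of the work goes into the following bound.

\begin{Proposition}\label{prop:susc}
There are absolute constants $\kappa>1$ and $C$ such that $\sum_v\kappa^{d(s,v)}q_G(s,v)\le C$ for every $s$. The sum is over the component of $s$.
\end{Proposition}

In proving it we may assume that $G$ is connected.

\subsection{The law of the disagreement cluster}

The best independent set containing $s$ is $\{s\}\cup I(G-N[s])$, and the best one avoiding $s$ is $I(G-s)$. Let $D_G(s)$ be their symmetric difference. It contains $s$ and does not depend on $W_s$. It is connected, since exchanging the two sets on a component not containing $s$ would improve one of them.

For a connected set $D$, let $\K(D)\subset\mathbb R^D$ be the cone generated by the vectors $a_e=\one_x+\one_y$, where $e=xy$ runs over the edges inside $D$. It spans the hyperplane $\sum_x\sigma_xw_x=0$. Let $\nu_D$ be the measure $\exp(-\sum_{x\in D}w_x)\,dw$ on $\K(D)$. Here $dw$ is Lebesgue measure in any $|D|-1$ of the coordinates; the choice does not matter. For a singleton, $\nu_D$ is the unit mass at $0$. Put
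\[
m(D)=\nu_D(\K(D)),\qquad\Omega(D)=\{I(G-D)\cap N(D)=\emptyset\},\qquad Z(D)=m(D)\,\pr(\Omega(D)).
\]

\begin{Lemma}\label{lem:law}
Let $D\ni s$ be connected, let $\phi\ge0$ be measurable, and write $S=S_G(s)$. Then
\[
\E\big[e^{-S}\phi(S)\one\{D_G(s)=D\}\ \big|\ (W_x)_{x\notin D}\big]=\one_{\Omega(D)}\int\phi(w_s)\,d\nu_D(w).
\]
If $D_G(s)=D$, then $I(G-s)$ is the union of $I(G-D)$ and the side of $D$ not containing $s$.
\end{Lemma}

\begin{proof}
Fix nonnegative weights $w$ and an independent set $A$ disjoint from $D\cup N(D)$. We claim that $A\cup D^+$ and $A\cup D^-$ are both optimal in $G$ if and only if $w|_D\in\K(D)$ and $A$ is optimal in $G-D$.

If $w|_D=\sum_ef_ea_e$ with $f\ge0$, then every independent subset of $D$ has weight at most $\sum_ef_e=w(D^+)=w(D^-)$. This proves sufficiency.

Conversely, suppose both sets are optimal. Then $D^+$ and $D^-$ are optimal within $D$. So $w(D^+)=w(D^-)$, and $w(X)\le w(N(X)\cap D)$ for all $X\subset D^+$. By the weighted form of Hall's theorem, $w|_D\in\K(D)$. Next, if $A_1$ is independent in $G-D$, then the sets
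\[
D^+\cup(A^+\cup A_1^+)\cup(A^-\cap A_1^-),\qquad D^-\cup(A^+\cap A_1^+)\cup(A^-\cup A_1^-)
\]
are independent in $G$. Their weights add up to $w(D)+w(A)+w(A_1)$, while twice the optimum is $w(D)+2w(A)$. Thus $w(A_1)\le w(A)$, which proves the claim.

Now fix the weights $w_x=W_x$ for $x\ne s$, and define $w_s$ by $\sum_{x\in D}\sigma_xw_x=0$. The best sets with and without $s$ tie exactly when $s$ has weight $S$. By the claim, $D_G(s)=D$ if and only if $w|_D\in\K(D)$ and $\Omega(D)$ occurs. In that case $S=w_s$, and the common part of the two sets is $I(G-D)$. Integrating over the weights in $D\setminus\{s\}$ gives the formula.
\end{proof}

We have $I(G)\ne I(G-s)$ exactly when $W_s>S_G(s)$, which has conditional probability $e^{-S_G(s)}$. Hence
\begin{equation}\label{eq:q}
q_G(s,v)=\sum_{D\ni s,v}Z(D)=q_G(v,s),\qquad\sum_{D\ni s}Z(D)\le1 .
\end{equation}
All sums over $D$ run over connected sets.

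Call a pair $(D',T)$ of disjoint connected sets a \emph{directed cut} of $D'\cup T$ if some edges join them, and the ends in $T$ of all these edges lie on the same side.

\begin{Lemma}\label{lem:grow}
For every connected set $D'$ and every $x\in N(D')$,
\[
\pr(\Omega(D'))=\sum_T\pr(\Omega(D'\cup T))\int(e^{w_x}-1)\,d\nu_T(w),
\]
where the sum is over the sets $T\ni x$ for which $(D',T)$ is a directed cut.
\end{Lemma}

\begin{proof}
Let $H=G-D'$ and $S=S_H(x)$. The event $\Omega(D')$ says that $W_x<S$ and that $I(H-x)$ avoids $N(D')$. Integration over $W_x$ gives the factor $e^{-S}(e^S-1)$. Split according to $T=D_H(x)$ and apply Lemma~\ref{lem:law} in $H$. The set $I(H-x)$ avoids $N(D')$ if and only if both $I(H-T)$ and the side of $T$ opposite to $x$ avoid it. The second requirement says that $(D',T)$ is a directed cut. The first, together with the indicator in Lemma~\ref{lem:law}, is the event $\Omega(D'\cup T)$.
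\end{proof}

\subsection{A signed count over a triangulation}

Fix $s$ and a connected set $D\ni s$. A family of vectors $a_e$ is linearly independent exactly when the edges form a forest~\cite[Section~12]{Post}. So the maximal cones of a triangulation of $\K(D)$ with rays among the $a_e$ correspond to spanning trees. Fix such a triangulation, and let $h$ be its number of trees.

For a spanning tree $\tau$, the map from $(f_e)_{e\in\tau}$ to the coordinates $(w_x)_{x\ne s}$ of $w=\sum f_ea_e$ is triangular with unit diagonal. Also $\sum_xw_x=2\sum_ef_e$. The cone of $\tau$ therefore has $\nu_D$-mass $2^{-(|D|-1)}$, and on this cone the $f_e$ are, after normalization, i.i.d.\ exponentials of rate $2$. In particular $m(D)=h2^{-(|D|-1)}$. If $w$ has law $\nu_D/m(D)$, the tree whose cone contains $w$ is uniform among the $h$ trees. We write $\E_\tau$ and $\pr_\tau$ for this uniform choice, and we root every tree at $s$.

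Removing an edge from a tree leaves a forest with two components $D'\ni s$ and $T$. Consider the linear form $\ell_T(w)=\sum_{z\in T}\sigma_zw_z$. It vanishes on $a_e$ unless $e$ joins $D'$ to $T$, and in that case $\ell_T(a_e)$ is the sign of the end of $e$ in $T$. There are two possibilities.
\begin{itemize}
\item If $(D',T)$ is a directed cut, then $\ell_T$ has constant sign on $\K(D)$ and defines the facet $\K(D')\times\K(T)$. We call the forest a \emph{boundary forest}. It lies in exactly one tree of the triangulation. For every directed cut of $D$, the boundary forests with these two components triangulate the corresponding facet.
\item Otherwise $\ell_T$ takes both signs on $\K(D)$, and the forest spans an interior wall. It lies in exactly two trees of the triangulation, and $\ell_T$ has opposite signs on their two additional edges.
\end{itemize}

For adjacent $v,x\in D$ with $x\ne s$ and a function $\psi$ on the nonnegative integers, define
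\[
F^D_{vx}[\psi]=\frac1h\sum\psi(\text{degree of $x$ in the forest}),
\]
where the sum is over boundary forests with $v\in D'$ and $x\in T$. We write the argument of $\psi$ as $c$. The functional $F^D_{vx}$ is linear, and it is nonnegative when $\psi\ge0$. The cone of a boundary forest has mass $2^{-(|D|-2)}$ under $\nu_{D'}\otimes\nu_T$, and the mean of $e^{w_x}$ on it is $2^{\deg x}$. Hence, for $j=0,1$,
\begin{equation}\label{eq:F}
2m(D)\,F^D_{vx}[2^{jc}]=\sum_{(D',T)}m(D')\int e^{jw_x}\,d\nu_T(w),
\end{equation}
where the sum is over directed cuts of $D$ with $s,v\in D'$ and $x\in T$. In particular, $F^D_{vx}[1]$ and $F^D_{vx}[2^c]$ do not depend on the triangulation.

In a tree $\tau$, let $c_x$ be the number of children of $x$. Let $k(v,x)$ be the tree distance from $x$ to the nearest common ancestor of $v$ and $x$.

\begin{Lemma}\label{lem:signed}
We have $F^D_{vx}[\psi]=\E_\tau g$, where
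\[
g=\begin{cases}\psi(c_x)&\text{if $k(v,x)$ is odd},\\ \psi(c_x)-\psi(c_x+1)&\text{if $k(v,x)$ is even and positive},\\ 0&\text{if $k(v,x)=0$}.\end{cases}
\]
\end{Lemma}

\begin{proof}
Consider the pairs $(\tau,e)$ with $e\in\tau$ for which the components of $\tau-e$ satisfy $v\in D'$ and $x\in T$. Sum $\sigma_x\ell_T(a_e)\,\psi(\deg_{\tau-e}x)$ over these pairs. The two terms belonging to an interior wall cancel. A boundary forest occurs once, and its sign is positive because the edge $vx$ crosses its cut. So the sum equals $hF^D_{vx}[\psi]$.

For fixed $\tau$, the edges $e$ which occur are the first $k(v,x)$ edges on the path from $x$ to the root. The first contributes $\psi(c_x)$. The following ones contribute $-\psi(c_x+1)$ and $\psi(c_x+1)$ alternately. Their total is $g$.
\end{proof}

From now on, $\langle\,\cdot\,\rangle$ denotes $\sum_{D\ni s}Z(D)\,\E_\tau[\,\cdot\,]$, with one triangulation fixed for each $D$. We identify events with their indicators. Thus $q_G(s,v)=\langle v\in D\rangle$ and $\langle1\rangle\le1$.

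\begin{Lemma}\label{lem:closure}
Let $v,x$ be adjacent and $x\ne s$. Then
\begin{equation}\label{eq:closure}
\langle v\in D,\ x\notin D\rangle=2\sum_{D\ni s,v,x}Z(D)\,F^D_{vx}[2^c-1].
\end{equation}
Moreover, $\langle X\subset D\rangle\le15\,\langle X\cup\{x\}\subset D\rangle$ for every set $X\ni v$.
\end{Lemma}

\begin{proof}
Multiply the identity of Lemma~\ref{lem:grow} by $m(D')$, and sum over the sets $D'\ni s,v$ which avoid $x$. Group the terms by $D=D'\cup T$ and use \eqref{eq:F}. This proves \eqref{eq:closure}.

All terms are nonnegative, so restricting the sum to $D'\supset X$ gives
\[
\langle X\subset D,\ x\notin D\rangle\le2\sum_{D\supset X\cup\{s,x\}}Z(D)\,F^D_{vx}[2^c-1].
\]
Since $c_x\le3$, Lemma~\ref{lem:signed} shows that $F^D_{vx}[2^c-1]\le7$. The second assertion follows.
\end{proof}

\subsection{The balance equation}

Fix $D$, $\tau$ and $x\in D\setminus\{s\}$. We classify the neighbors $v\in D$ of $x$ by the value of $k(v,x)$. Let $\alpha_x$ count those for which it is odd, and $\beta_x$ those for which it is even and positive. The value is zero for the $c_x$ children of $x$, and for some number $\gamma_x\ge0$ of other neighbors. Thus
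\[
\deg_D(x)=\alpha_x+\beta_x+c_x+\gamma_x .
\]
The parent of $x$ is counted in $\alpha_x$, so $\alpha_x\ge1$.

For every edge $vx$ inside $D$, the sum $k(v,x)+k(x,v)$ is the tree distance between $v$ and $x$. It is odd because $G$ is bipartite. So exactly one of the two terms is odd. We call $x$ the \emph{odd end} of the edge if $k(v,x)$ is odd.

Put $F_x=\sum_{v\in N(x)\cap D}F^D_{vx}$, and define the \emph{slack} at $x$ by
\begin{equation}\label{eq:slack}
R_x(D)=(4-\deg_G(x))+2\,\E_\tau[(\alpha_x-1)c_x+\gamma_x]+2F_x[2^c-1-c].
\end{equation}
All three terms are nonnegative. Lemma~\ref{lem:signed} gives $F_x[1]=\E_\tau\alpha_x$ and $F_x[c]=\E_\tau[\alpha_xc_x-\beta_x]$. Therefore
\begin{equation}\label{eq:slack2}
R_x(D)=4-\deg_G(x)+2F_x[2^c-1]+2\,\E_\tau[\deg_D(x)-\alpha_x-2c_x].
\end{equation}
We also have $\E_\tau[c_x+1]=2\int w_x\,d\nu_D/m(D)$. Together with \eqref{eq:F}, this shows that \emph{$R_x(D)$ does not depend on the triangulation}. Let $R_x=\sum_{D\ni s,x}Z(D)R_x(D)$.

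\begin{Lemma}\label{lem:balance}
For every $\kappa\ge1$,
\[
\sum_{x\ne s}\kappa^{d(s,x)}R_x\le16+16(\kappa-1)\sum_x\kappa^{d(s,x)}q_G(s,x).
\]
\end{Lemma}

\begin{proof}
Given $(D,\tau)$, define a flow on $G$ by superposing
\begin{itemize}
\item one unit along each edge from $D$ to its complement;
\item one unit along each edge inside $D$, from its odd end to its other end;
\item four units along each edge of $\tau$, from parent to child.
\end{itemize}
Let $Q_x$ be the net inflow at $x$. For $x\notin D$ it equals $|N(x)\cap D|$. For $x\in D\setminus\{s\}$ it equals
\[
-(\deg_Gx-\deg_Dx)+(\deg_Dx-2\alpha_x)+4(1-c_x)=4-\deg_Gx+2(\deg_Dx-\alpha_x-2c_x).
\]
Summing \eqref{eq:closure} over the neighbors $v$ of $x$ and comparing with \eqref{eq:slack2}, we obtain
\[
R_x=\langle Q_x\rangle\qquad(x\ne s).
\]
Only nodes of $D$ send flow, and each sends at most four units along each edge. So $Q_s\ge-16$. Along an edge, $\kappa^{d(s,\cdot)}$ grows by a factor of at most $\kappa$, which gives
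\[
\sum_x\kappa^{d(s,x)}Q_x\le16(\kappa-1)\sum_{x\in D}\kappa^{d(s,x)}.
\]
Apply $\langle\,\cdot\,\rangle$ to finish the proof.
\end{proof}

\subsection{The slack is positive. Proof of Proposition~\ref{prop:susc}}

\begin{Lemma}\label{lem:strict}
There is an absolute constant $\eta>0$ with the following property. If $d(s,v)\ge2$ and $D\ni s$ contains the ball of radius $2$ around $v$, then $\sum_{x\in N[v]}R_x(D)\ge\eta$.
\end{Lemma}

\begin{proof}
If some node of $N[v]$ has degree less than $4$ in $G$, its slack is at least $1$. So assume that all of them have degree $4$ in $G$, and hence in $D$. For an edge $e$ at $v$, let $\K_e$ be the cone generated by the vectors of the other edges inside $D$, and let $p_e=\nu_D(\K_e)/m(D)$. In any triangulation, $\pr_\tau(e\notin\tau)\le p_e$.

\emph{Case 1: $p_e\le1/16$ for all four edges at $v$.} Then $\pr_\tau(c_v=3)\ge3/4$. We have $\alpha_v\ge1$, and $\beta_v\le1$ when $c_v=2$. By Lemma~\ref{lem:signed},
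\[
F_v[2^c-1-c]\ge F_v[\one\{c=3\}]=\E_\tau\big[(\alpha_v+\beta_v)\one\{c_v=3\}-\beta_v\one\{c_v=2\}\big]\ge\tfrac34-\tfrac14 .
\]
So $R_v(D)\ge1$.

\emph{Case 2: $p_e>1/16$ for some edge $e=vu$.} Since the slack does not depend on the triangulation, we may use one which extends a triangulation of $\K_e$. A placing triangulation in which $a_e$ is placed last has this property~\cite[Section~4.3]{DRS}. Let $w$ have law $\nu_D/m(D)$, and let $\tau$ be the tree whose cone contains $w$. Almost surely, $w\in\K_e$ implies $e\notin\tau$.

The set $N(\{u,v\})$ has six nodes, because $G$ is bipartite. Each coordinate of $w$ has mean at most $2$. By Markov's inequality, the set
\[
\mathcal A=\Big\{w\in\K_e:\ \sum_{z\in N(\{u,v\})}w_z\le384\Big\}
\]
has probability at least $1/16-12/384=1/32$. Choose two edges at $u$ and two at $v$, all different from $e$. Translate $\mathcal A$ by $t=385$ times the sum of their four vectors. The translate lies in $\K_e$ and has probability at least $e^{-8t}/32$. On it,
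\[
\min(w_u,w_v)\ge2t>w_z\qquad\text{for all }z\in N(\{u,v\}).
\]
On the cone of a tree, the weight of a leaf is at most the weight of its neighbor in the tree. So, almost surely on the translate, $e\notin\tau$ and neither $u$ nor $v$ is a leaf. The odd end $x$ of $e$ then has $c_x\ge1$. It also has $\alpha_x\ge2$, since both $e$ and its parent edge count. By \eqref{eq:slack}, $R_u(D)+R_v(D)\ge e^{-8t}/16$.
\end{proof}

The ball of radius $2$ around $v$ has at most $16$ nodes besides $v$. Add them one at a time using Lemma~\ref{lem:closure}, and then apply Lemma~\ref{lem:strict}. For $d(s,v)\ge2$ this gives
\[
q_G(s,v)\le C_0\sum_{x\in N[v]}R_x,\qquad C_0=15^{16}/\eta .
\]
Let $1<\kappa\le2$, and let $\chi=\sum_v\kappa^{d(s,v)}q_G(s,v)$, which is a finite sum. The nodes with $d(s,v)\le1$ contribute at most $9$. Each $x$ belongs to at most five sets $N[v]$. By Lemma~\ref{lem:balance},
\[
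\chi\le9+10C_0\sum_{x\ne s}\kappa^{d(s,x)}R_x\le9+160C_0+160C_0(\kappa-1)\chi .
\]
With $\kappa=1+1/(320C_0)$ we get $\chi\le18+320C_0$. This proves Proposition~\ref{prop:susc}.\qed

\subsection{Arbitrary boundary conditions}\label{sec:boundary}

We now complete the proof of Theorem~\ref{thm:four}, where only the ball $B$ is assumed to be bipartite. If $X$ is the set of nodes of $\Sigma$ with a neighbor in $I(G)\setminus B$, then $I(G)\cap B=I(B-X)$. So on the event in the theorem, the common value is $\one\{s\in I(G)\}$.

The sphere $\Sigma$ lies in one side of $B$, say the positive one. Let $X\subset X'\subset\Sigma$, and put $P=I(B-X)$ and $Q=I(B-X')$. The sets
\[
(P^+\cup Q^+)\cup(P^-\cap Q^-),\qquad(P^+\cap Q^+)\cup(P^-\cup Q^-)
\]
are independent in $B-X$ and $B-X'$, respectively, and their total weight equals that of $P$ and $Q$. By uniqueness they are $P$ and $Q$. Thus $Q^+\subset P^+$ and $P^-\subset Q^-$. It follows that $\one\{s\in I(B-X)\}$ is monotone in $X$, in a direction determined by the side of $s$. To recognize the event, it therefore suffices to compute $I(B)$ and $I(B-\Sigma)$. As $B$ is bipartite, each is a minimum cut computation.

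Let $X_t$ contain each node of $\Sigma$ independently with probability $t$, and let $\varphi(t)=\pr(s\in I(B-X_t))$. By monotonicity, the event in the theorem fails with probability $|\varphi(1)-\varphi(0)|$. By the symmetry in \eqref{eq:q}, deleting $v$ from a bipartite graph $H$ changes the status of $s$ with probability $q_H(s,v)$. Hence, for $t<1$,
\[
|\varphi'(t)|\le\sum_{v\in\Sigma}\E\,q_{B-(X_t\setminus\{v\})}(s,v)=\frac1{1-t}\,\E\sum_{v\in\Sigma\setminus X_t}q_{B-X_t}(s,v)\le\frac{C\kappa^{-r}}{1-t}.
\]
The last step is Proposition~\ref{prop:susc} in $B-X_t$, where the remaining nodes of $\Sigma$ are at distance at least $r$ from $s$. We also have $|\varphi(1)-\varphi(t)|\le|\Sigma|(1-t)\le4^r(1-t)$. Integrating up to $t=1-8^{-r}$ gives
\[
|\varphi(1)-\varphi(0)|\le C\kappa^{-r}r\log8+2^{-r}\le A\rho^r
\]
for suitable absolute constants $A$ and $\rho<1$.\qed

\section{Conclusion}\label{sec:conclusion}

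With exponential weights, MWIS can be solved exactly in polynomial time with high probability on every graph of degree three. Among bipartite graphs, correlation decay extends to degree four and no further. We have not optimized the decay rates, and the exponent of the running time in Theorem~\ref{thm:three} is large.

The natural common strengthening of Theorems~\ref{thm:three} and~\ref{thm:four} is that MWIS with i.i.d.\ exponential weights is exactly solvable on \emph{all} graphs of maximum degree four. We expect this to be true, but we have not proved it. Our argument first breaks down in Lemma~\ref{lem:law}. When odd cycles are present, a group of nodes outside the disagreement cluster can be blocked by both of its sides, and the law of the cluster no longer splits into an inside and an outside factor.

\end{document}
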